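\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{mathrsfs,amssymb,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Y}{\mathcal Y}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\V}{\mathcal V}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ran}{\operatorname{Range}}
\newcommand{\DiffQ}{\operatorname{Diff}_Q}

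\begin{document}

\title[Steady Navier--Stokes flows in generic domains]{Finiteness and hyperbolicity of steady Navier--Stokes flows\\ in generic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Stationary Navier--Stokes equations, Domain perturbation, Genericity}

\begin{abstract}
We consider the stationary Navier--Stokes equations in a bounded domain of $\R^N$, $N=2,3$, with prescribed viscosity and prescribed smooth data, and we let an arbitrarily small piece of the no-slip wall vary. We prove that, for a residual set of such deformations, all steady states are hyperbolic. Their number is then finite and odd.

In dimension three we also prove that, in a generic domain, finiteness holds for \emph{all} members of any given finite-dimensional family of viscosities and forces. In particular, a generic three-dimensional domain carries only finitely many steady states for every viscosity and every polynomial force.
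\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\in\{2,3\}$, be a smooth bounded domain. The steady motions of a viscous incompressible fluid in $\Omega$ are described by
\begin{equation}\label{eq:NS}
\begin{cases}
-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \divg u=0&\text{in }\Omega,\\
u=g&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\nu>0$ is the viscosity and the data $f$, $g$ are smooth. We always assume that $g$ has zero flux through each connected component of $\partial\Omega$, and we call the velocity field of a solution a \emph{steady state}. By a theorem of Leray \cite{Leray}, the steady states form a nonempty compact set. It is a single point when $\nu$ is large, but not in general (see \cite[Chapter IX]{Galdi}).

A basic question is whether this set is finite. Symmetry is an obstacle: if $\Omega$ and the data are invariant under the rotations about an axis, any steady state which is not invariant lies on a circle of steady states. Foias and Temam \cite{FT77} proved finiteness for a generic force $f$, and Saut and Temam \cite{ST80} proved it for generic boundary values $g$. The dependence on $\nu$ is studied in \cite{FT78}.

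These theorems give no information about prescribed data, for instance $f=0$ with a given inflow, or $g=0$ with a given force. In that situation the natural quantity to vary is the shape of the container. For scalar elliptic equations, generic nondegeneracy with respect to the domain goes back to Saut and Temam \cite{ST79} and Henry \cite{Henry}. As far as we know, the corresponding problem for \eqref{eq:NS} has remained open. We solve it here.

Let us describe the admissible deformations. Fix a smooth bounded domain $\Omega_0$ and an open ball $Q$, as small as we like, which meets $\partial\Omega_0$. Fix also a boundary datum $g$ on $\partial\Omega_0$, as above, which vanishes on $\Gamma_0:=\partial\Omega_0\cap Q$. We set
$$
\DiffQ:=\{h\in\operatorname{Diff}^\infty(\R^N);\ h=\Id\text{ on }\R^N\setminus Q\},\qquad \Omega_h:=h(\Omega_0),\qquad \Gamma_h:=h(\Gamma_0).
$$
With the $C^\infty$ topology $\DiffQ$ is a Baire space, so its \emph{residual} subsets (those containing a countable intersection of dense open sets) are dense. In $\Omega_h$ we consider \eqref{eq:NS} with the boundary datum which equals $g$ on the fixed part $\partial\Omega_0\setminus Q$ and vanishes on the moving part $\Gamma_h$. We still call it $g$.

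For a steady state $u$ we define
$$
L_uv:=-\nu\Delta v+(u\cdot\nabla)v+(v\cdot\nabla)u,\qquad L_u^*w:=-\nu\Delta w-(u\cdot\nabla)w+(Du)^Tw.
$$
A number $\zeta\in\C$ is an \emph{eigenvalue} at $u$ if the problem
\begin{equation}\label{eq:eig}
L_uv+\zeta v+\nabla\pi=0,\quad\divg v=0\quad\text{in }\Omega,\qquad v=0\quad\text{on }\partial\Omega
\end{equation}
has a solution with $v\not\equiv0$. The steady state is \emph{nondegenerate} if $0$ is not an eigenvalue, and \emph{hyperbolic} if no eigenvalue lies on the imaginary axis.

\begin{theorem}\label{thm:one}
Let $N\in\{2,3\}$, $\nu>0$ and $f\in C^\infty(\R^N,\R^N)$. The set of $h\in\DiffQ$ for which all steady states of \eqref{eq:NS} in $\Omega_h$ are hyperbolic is residual. For these $h$ the number of steady states is finite and odd.
\end{theorem}

When a parameter such as $\nu$ varies, degenerate steady states appear at the turning points of the solution branches. Arguments based on Sard's theorem then give finiteness only outside an exceptional set of parameter values. Our second result has no exceptional set.

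\begin{theorem}\label{thm:two}
Let $N=3$, let $\mathcal O\subset\R^m$ be open, and let $\nu:\mathcal O\to(0,\infty)$ and $f:\mathcal O\times\R^3\to\R^3$ be smooth. There is a residual set of $h\in\DiffQ$ such that, for every $\tau\in\mathcal O$, problem \eqref{eq:NS} in $\Omega_h$ with viscosity $\nu(\tau)$ and force $f(\tau,\cdot)$ has finitely many steady states. At most $m+1$ of them are degenerate.
\end{theorem}

Taking as parameters the viscosity and the coefficients of a polynomial of bounded degree, and intersecting over all degrees, we obtain the following.

\begin{corollary}
Let $N=3$ and $f_0\in C^\infty(\R^3,\R^3)$. For a residual set of $h\in\DiffQ$, problem \eqref{eq:NS} in $\Omega_h$ has finitely many steady states for every $\nu>0$ and every force $f$ such that $f-f_0$ is a polynomial field.
\end{corollary}

We do not prove Theorem \ref{thm:two} for $N=2$. Remark \ref{rem:2D} explains where the argument stops.

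Genericity with respect to the domain was first studied for eigenvalues, by Micheletti \cite{Micheletti} and Uhlenbeck \cite{Uhlenbeck}. For viscous fluids, the results closest to ours concern the Stokes operator, whose spectrum is simple in a generic domain. This is due to Ortega and Zuazua \cite{OZ} for $N=2$, and to Chitour, Kateb and Long \cite{CKL}, who use a second domain variation, for $N=3$. Two difficulties are already present in that linear self-adjoint problem. The first variation only shows that two normal derivatives are orthogonal, and the vanishing of a normal derivative does not give a full set of Cauchy data, because of the pressure. In our problems there is a third one. The first variation is a \emph{sum} of products, coming from different steady states, or from a steady state and an eigenfunction, and the terms have to be separated.

\medskip
Our setting and the reduction to a boundary identity follow the scheme used by Iacopetti and Pacella \cite{IP} for constant mean curvature graphs in cones. They pull the equation back by localized diffeomorphisms and reduce transversality to an identity on the boundary. They then transport this identity along a flow until it forces the adjoint solution to have zero Cauchy data on an open set, and conclude by unique continuation.

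For \eqref{eq:NS} the boundary identity is an algebraic relation, such as $\sum_j\partial_nu^j\cdot\partial_nw^j=0$, and we study it in the finite-dimensional space where the normal derivatives take their values. Theorem \ref{thm:rel} shows that, in a generic domain, the polynomial relations between these derivatives are transported by certain linear vector fields and by a quadratic one, which comes from the convection term. In this way one relation generates enough others to isolate each term.

Two ideas in the proof of Theorem \ref{thm:rel} are due to Henry \cite{Henry}: adding the boundary identity to the equations, and testing the resulting system with rapidly oscillating deformations. Proposition \ref{prop:reg} is a variant of the Sard argument behind his transversality theorem \cite[Theorem 5.4]{Henry}.

Section 2 contains known facts and the definition of the pulled-back map $F$. Its derivatives with respect to the unknowns and to $h$ are studied in Sections 3 and 4. Section 5 deals with oscillating deformations, and Section 6 with the relations between normal derivatives. The two theorems are proved in Section 7. The Appendix contains a boundary layer estimate.

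\subsection*{Notation and conventions}
\begin{itemize}
\item $n$ is the \emph{inward} unit normal, $v^\top$ is the tangential part of $v$, and $\partial_n^2v:=D^2v[n,n]$.
\item $(Dv)_{jk}=\partial_kv_j$. The products $v\cdot w$, $Dv:Dw$ and $a\wedge b:=a_1b_2-a_2b_1$ are bilinear, also for complex arguments.
\item ``Smooth'' means $C^\infty$ up to the boundary. We omit the volume and surface measures in integrals.
\item $\V$ is the space of divergence-free fields in $H_0^1(\Omega)$.
\item If $v$ is divergence free and vanishes on $\Gamma_h$, then $\partial_nv$ is tangent to $\Gamma_h$. We call it the \emph{shear} of $v$.
\end{itemize}

\section{Functional setting and preliminary results}

Let $\Omega$ be a smooth bounded domain. We use the regularity theory of the Stokes system (see \cite[Chapter IV]{Galdi}, \cite[Chapter I]{Temam}), and in particular the estimate
\begin{equation}\label{eq:stokes}
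\|v\|_{H^{k+2}}+\|\pi\|_{H^{k+1}/\R}\le C\bigl(\|-\Delta v+\nabla\pi\|_{H^k}+\|\divg v\|_{H^{k+1}}+\|v\|_{H^{k+3/2}(\partial\Omega)}\bigr),\qquad k\ge-1.
\end{equation}
By this theory, the solutions of all the systems below are smooth.

If $v$ is smooth, divergence free and tangent to $\partial\Omega$, then for all smooth $w$, $q$
\begin{equation}\label{eq:green1}
\int_\Omega(-\Delta w+\nabla q)\cdot v=\int_\Omega Dw:Dv+\int_{\partial\Omega}\partial_nw\cdot v.
\end{equation}
If moreover $w\in\V$ and $u$ is a steady state, it follows that
\begin{equation}\label{eq:green2}
\int_\Omega(L_uv+\nabla\pi)\cdot w-\int_\Omega v\cdot(L_u^*w+\nabla q)=-\nu\int_{\partial\Omega}v\cdot\partial_nw.
\end{equation}
By the Fredholm alternative, $\zeta$ is an eigenvalue at $u$ if and only if \eqref{eq:eig}, with $L_u^*$ in place of $L_u$, has a nontrivial solution. The next lemma is essentially contained in \cite{FT77}.

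\begin{lemma}\label{lem:set}
If only finitely many steady states of \eqref{eq:NS} are degenerate, then the set of steady states is finite. If none is degenerate, its cardinality is odd.
\end{lemma}

\begin{proof}
After subtracting a divergence-free extension of $g$, problem \eqref{eq:NS} becomes $v+\mathcal C(v)=0$, where $\mathcal C:\V\to\V$ is a compact polynomial map of degree two. By the a priori bound of Leray and Hopf (see \cite[Chapter IX]{Galdi}), the zeros form a compact set and the Leray--Schauder degree on large balls is one. A nondegenerate zero is isolated and has index $\pm1$. This gives the second assertion.

If there are infinitely many zeros, one of them is not isolated. Near it, the Lyapunov--Schmidt reduction identifies the zero set with a real analytic subset of a finite-dimensional space. Such sets are locally connected \cite[Section 2]{BM}. Hence the zero set has a connected subset with more than one point. This subset is infinite, and its points are not isolated, so they are all degenerate.
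\end{proof}

\begin{lemma}\label{lem:ucp}
Let $v$, $\pi$ be a smooth complex solution of
\begin{equation}\label{eq:oseen}
-\nu\Delta v+(C_1\cdot\nabla)v+C_0v+\nabla\pi=0,\qquad\divg v=0\qquad\text{in }\Omega,
\end{equation}
where the vector field $C_1$ and the matrix field $C_0$ are smooth. If $v=\partial_nv=(\partial_n^2v)^\top=0$ on a nonempty open set $\gamma\subset\partial\Omega$, then $v\equiv0$.
\end{lemma}

\begin{proof}
On $\gamma$ we have $Dv=0$, hence $D^2v=\partial_n^2v\otimes n\otimes n$ and $n\cdot\partial_n^2v=\partial_n\divg v=0$. Thus $D^2v=0$ on $\gamma$, and the pair $\Theta:=(v,\curl v)$ vanishes there with its first derivatives. Since $\divg v=0$, the components of $\Delta v$ are combinations of first derivatives of $\curl v$. Taking the curl of \eqref{eq:oseen}, we therefore get
$$
|\Delta\Theta|\le C(|\Theta|+|D\Theta|)\qquad\text{in }\Omega.
$$
The extension of $\Theta$ by zero across a small part of $\gamma$ is of class $C^{1,1}$ and satisfies the same inequality. A solution of this inequality in a connected open set vanishes identically if it vanishes on an open subset \cite{Aronszajn}. Hence $\Theta\equiv0$.
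\end{proof}

We need to treat steady states together with solutions of the linearized and adjoint problems. For this purpose we consider systems for $r$ real vector fields $U=(U^1,\dots,U^r)$ and pressures $P=(P^1,\dots,P^r)$ of the form
\begin{equation}\label{eq:sys}
\begin{cases}
\displaystyle-\nu\Delta U^j+\nabla P^j+\sum_{k,l}\bigl[\alpha^j_{kl}(U^k\cdot\nabla)U^l+\beta^j_{kl}(DU^k)^TU^l\bigr]+\sum_k\kappa^j_kU^k=f^j&\text{in }\Omega_h,\\
\divg U^j=0&\text{in }\Omega_h,\\
U^j=g^j&\text{on }\partial\Omega_h.
\end{cases}
\end{equation}
Here $g^j\in\{0,g\}$. The real constants $\nu>0$, $\alpha^j_{kl}$, $\beta^j_{kl}$, $\kappa^j_k$ and the forces $f^j$ may depend smoothly on a parameter $\tau$, which ranges in an open subset $\mathcal T$ of a Euclidean space and is regarded as an unknown.

We use the following three instances. Complex fields are split into real and imaginary parts, and all fields other than steady states have zero boundary values.
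\begin{enumerate}[leftmargin=3em]
\item[(A)] There is no parameter. The unknowns are a steady state $u$, for the data of Theorem \ref{thm:one}, and real fields $v$, $w$ with
$$L_uv+\nabla\pi=0,\qquad L_u^*w+\nabla q=0.$$
\item[(B)] The parameter is $\omega\in\R$. The unknowns are $u$ as in (A), complex fields $v$, $w$ and a real field $z$ with
\begin{gather*}
L_uv+i\omega v+\nabla\pi=0,\qquad L_u^*w+i\omega w+\nabla q=0,\\
L_u^*z+\re\bigl[(Dv)^Tw-(v\cdot\nabla)w\bigr]+\nabla\hat q=0.
\end{gather*}
\item[(C$_\ell$)] The parameter is $\tau\in\mathcal O$. The unknowns are steady states $u^1,\dots,u^\ell$, for the data $\nu(\tau)$, $f(\tau,\cdot)$ of Theorem \ref{thm:two}, and real fields $w^1,\dots,w^\ell$ with $L_{u^j}^*w^j+\nabla q^j=0$.
\end{enumerate}

Fix a countable base of the topology of $\Gamma_0$, made of nonempty connected open sets $\gamma_0$, each compactly contained in a chosen coordinate chart of $\Gamma_0$. We call the sets $\gamma=h(\gamma_0)$ \emph{patches}. A patch inherits coordinates $x=(x^1,\dots,x^{N-1})$, and the Gram--Schmidt procedure applied to the coordinate vectors gives an orthonormal frame $e_1,\dots,e_{N-1}$. We identify tangent fields on $\gamma$ with their components in this frame, and $\partial_\mu=\partial/\partial x^\mu$ acts on these components. In particular, we set
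$$
A=(A^1,\dots,A^r):\gamma\to(\R^{N-1})^r,\qquad A^j_\mu:=e_\mu\cdot\partial_nU^j.
$$

Let $\mathscr P$ be the countable list of the following problems:
\begin{enumerate}[label=(\alph*),leftmargin=3em]
\item the systems (A), (B) and (C$_\ell$), $\ell\ge1$;
\item for each $\gamma_0$ and each degree bound, each of these systems with the constraint $\Phi(A)=0$ on $h(\gamma_0)$, where $\Phi$ is a real polynomial obeying that bound, whose coefficients are appended to the parameter $\tau$;
\item for each $\gamma_0$, system (A) with the constraint $(\partial_nu)^\top=0$ on $h(\gamma_0)$.
\end{enumerate}
Given a problem in $\mathscr P$, we write its unknowns as $\psi=(U\circ h,P\circ h,\tau)$. Omitting the number of components, we set
$$
\mathsf X:=H^4(\Omega_0)\times H^3(\Omega_0)\times\mathcal T,\qquad \mathsf Z:=H^2(\Omega_0)\times H^3(\Omega_0)\times H^{7/2}(\partial\Omega_0)\times L^2(\gamma_0).
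$$
We define $F:\mathsf X\times\DiffQ\to\mathsf Z$ by taking the difference of the two sides in the three lines of \eqref{eq:sys} and in the constraint, and composing with $h$. The last component is absent in case (a).

Let $\Y$ be the separable Fr\'echet space of smooth vector fields on $\R^N$ which vanish outside $Q$. Then $\DiffQ$ is open in $\Id+\Y$. By the chain rule, $F$ is a polynomial in $U\circ h$, $P\circ h$ and their derivatives, with coefficients that are smooth functions of $\tau$, $h$, $Dh$ and $D^2h$. Since $H^2(\Omega_0)$ is an algebra embedded in $C^0(\overline{\Omega_0})$, the map $(\psi,t)\mapsto F(\psi,h+tY)$ is $C^\infty$ for each $Y\in\Y$. We denote its $t$-derivative at $t=0$ by $D_hF(\psi,h)[Y]$. The maps $F$, $D_\psi F$ and $D_hF[Y]$ are norm continuous in $(\psi,h)$, and
\begin{equation}\label{eq:DhF}
\|D_hF(\psi,h)[Y]\|_{\mathsf Z}\le C(\psi,h)\|Y\|_{C^4}.
\end{equation}

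\section{Derivative with respect to $\psi$ and $\sigma$-properness}

The constraints make the problems overdetermined, so $D_\psi F$ need not be Fredholm. A weaker property is enough for us.

\begin{lemma}\label{lem:semi}
For all $(\psi,h)$, the operator $D_\psi F(\psi,h)$ has closed range and finite-dimensional kernel.
\end{lemma}

\begin{proof}
Transport the operator to $\Omega_h$. Its first three components are those of $r$ uncoupled Stokes systems, plus a compact operator, which collects the terms of lower order and the derivative with respect to $\tau$. By \eqref{eq:stokes},
$$
\|\dot\psi\|\le C\|D_\psi F(\psi,h)\dot\psi\|_{\mathsf Z}+C\|\mathcal R\dot\psi\|
$$
for some compact operator $\mathcal R$. Such an estimate implies both assertions.
\end{proof}

\begin{proposition}\label{prop:proper}
The projection $F^{-1}(0)\to\DiffQ$ is $\sigma$-proper, that is, $F^{-1}(0)$ is a countable union of closed sets on which the projection is proper. In particular, it maps $F_\sigma$ sets to $F_\sigma$ sets.
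\end{proposition}

\begin{proof}
Exhaust $\mathcal T$ by compact sets $\mathcal T_l$. Let $\mathcal Z_l$ be the set of zeros of $F$ with $\tau\in\mathcal T_l$ and $\|(U\circ h,P\circ h)\|_{H^4\times H^3}\le l$. Consider $(\psi_k,h_k)\in\mathcal Z_l$ with $h_k\to h$. The corresponding fields solve Stokes systems in $\Omega_{h_k}$ whose right-hand sides are bounded in $H^3$. After pull-back, the coefficients of these systems converge in $C^\infty$, so \eqref{eq:stokes} holds with a uniform constant. Hence $\psi_k$ is bounded in $H^5\times H^4\times\mathcal T_l$. A subsequence converges in $\mathsf X$ to some $\psi$, and $(\psi,h)\in\mathcal Z_l$ by continuity.
\end{proof}

\section{Derivative with respect to $h$}

We say that $h\in\DiffQ$ is \emph{regular} if, for every problem in $\mathscr P$ and every $\psi$ with $F(\psi,h)=0$,
\begin{equation}\label{eq:reg}
D_hF(\psi,h)[Y]\in\Ran D_\psi F(\psi,h)\qquad\text{for all }Y\in\Y.
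\end{equation}
Thus, at a regular $h$, every solution can follow every deformation to first order, and its constraint is preserved to first order. If the total differential of $F$ is onto, \eqref{eq:reg} says that $D_\psi F$ is onto. The next result therefore plays the role of the transversality theorem, but it needs no surjectivity.

\begin{proposition}\label{prop:reg}
The regular diffeomorphisms form a residual subset of $\DiffQ$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:semi} and \eqref{eq:DhF}, it suffices to obtain \eqref{eq:reg} for $Y$ in a countable dense subset of $\Y$. Since $\mathscr P$ is countable, we may fix the problem and $Y$. The operator
$$
\mathcal D(\psi,h):(\dot\psi,\dot t)\longmapsto D_\psi F(\psi,h)\dot\psi+\dot t\,D_hF(\psi,h)[Y]
$$
also has closed range and finite-dimensional kernel. The inclusion in \eqref{eq:reg} fails exactly when $\dot t=0$ on this kernel. So the zeros at which it fails form the union of the sets
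$$
\mathcal B_k:=\{(\psi,h)\in F^{-1}(0);\ \dim\ker D_\psi F(\psi,h)=\dim\ker\mathcal D(\psi,h)=k\},\qquad k\ge0.
$$
Both dimensions are upper semicontinuous. Hence $\mathcal B_k$ is locally closed, and so it is an $F_\sigma$ set. By Proposition \ref{prop:proper}, so is its projection to $\DiffQ$. We show that this projection meets each line $\{h+tY\}$ for a null set of $t$. It then has empty interior, and so it is meager.

Fix $h$ and put $\mathcal G(\psi,t):=F(\psi,h+tY)$. Let $S$ be the set of $(\psi,t)$ with $(\psi,h+tY)\in\mathcal B_k$. Given $o\in S$, let $\Pi$ be the orthogonal projection of $\mathsf Z$ onto the range of $D\mathcal G(o)$. Near $o$ the map $\Pi\mathcal G$ is a submersion, and its zero set is a smooth $k$-dimensional manifold $\mathcal M$, which contains all nearby points $o'\in S$. At such a point $\ker D\mathcal G(o')\subset T_{o'}\mathcal M$. Both spaces have dimension $k$, so they coincide. Thus $o'$ is a critical point of the function $t$ on $\mathcal M$.

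By Sard's theorem, $t$ maps a neighborhood of $o$ in $S$ to a null set. Countably many such neighborhoods cover $S$, because $\mathsf X$ is separable.
\end{proof}

From now on $h$ is regular, $\Omega=\Omega_h$, $\Gamma=\Gamma_h$, and $\gamma$ is a patch. For a solution of \eqref{eq:sys} and $W=(W^1,\dots,W^r)$ we define
\begin{equation}\label{eq:K}
\begin{aligned}
(\K W)^j:={}&\sum_{k,l}\alpha^j_{kl}\bigl[(U^k\cdot\nabla)W^l+(W^k\cdot\nabla)U^l\bigr]\\
&+\sum_{k,l}\beta^j_{kl}\bigl[(DU^k)^TW^l-(DU^l)^TW^k\bigr]+\sum_k\kappa^j_kW^k.
\end{aligned}
\end{equation}
Since $(DW^k)^TU^l=\nabla(W^k\cdot U^l)-(DU^l)^TW^k$, this is the linearization of the lower order terms of \eqref{eq:sys}, up to a gradient. We denote by $\phi(\dot\tau)$ the derivative with respect to $\tau$, at fixed $(U,P)$, of the right-hand side minus the left-hand side of the first line of \eqref{eq:sys}. It is smooth in $\overline\Omega$ and linear in $\dot\tau$.

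\begin{lemma}\label{lem:shape}
Let $(U,P,\tau)$ solve a problem in $\mathscr P$ whose constraint, if any, is imposed on $\gamma$. For every real $V\in C_c^\infty(\gamma)$ there are smooth $U'$, $P'$ and a vector $\dot\tau$ such that
\begin{equation}\label{eq:shape}
-\nu\Delta U'+\nabla P'+\K U'=\phi(\dot\tau),\quad\divg U'=0\quad\text{in }\Omega,\qquad U'=-VA\quad\text{on }\partial\Omega,
\end{equation}
and $\|U'\|_{H^1}+|\dot\tau|\le C\|V\|_{C^4}$. Moreover, the linearized constraint holds, the variation of $A$ being
\begin{equation}\label{eq:Adot}
\dot A^j=(\partial_nU'^j)^\top+V(\partial_n^2U^j)^\top+VRA^j,
\end{equation}
where $R$ is a smooth real matrix field on $\gamma$, independent of $V$ and $j$.
\end{lemma}

\begin{proof}
Set $X(x+yn(x)):=\chi_0(y)V(x)n(x)$, where $\chi_0$ is a fixed cutoff function, equal to one near $0$ and with small support. Then $X\in\Y$. Let $Y:=X\circ h$, so that $h+tY=k_t\circ h$ with $k_t:=\Id+tX$. By \eqref{eq:reg} there is $\dot\psi=(\dot U\circ h,\dot P\circ h,\dot\tau)$ with
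$$
D_\psi F\,\dot\psi+D_hF[Y]=0.
$$
By Lemma \ref{lem:semi} and \eqref{eq:DhF}, we can choose it with $\|\dot\psi\|\le C\|V\|_{C^4}$.

The fields $U_t:=(U+t\dot U)\circ k_t^{-1}$, with the analogous pressures and the parameter $\tau+t\dot\tau$, solve the problem in $k_t(\Omega)$ to first order in $t$. Their derivative at $t=0$ is $U'=\dot U-(X\cdot\nabla)U$. Differentiating the equations at interior points gives the system in \eqref{eq:shape}. The boundary condition follows from $\dot U=0$ on $\partial\Omega$, and smoothness from elliptic regularity.

The derivative of $(DU_t^j\,n_t)\circ k_t$ on $\gamma$ is $\partial_nU'^j+V\partial_n^2U^j+DU^j\dot n$. The last term is zero, because $\dot n$ is tangent and $U^j=0$ on $\gamma$. It remains to account for the terms $\dot e_\mu\cdot\partial_nU^j$. For tangent vectors $e$, $e'$ we have $e'\cdot\partial_eX=V\,e'\cdot\partial_en$. So the tangential variations of the coordinate vectors, and the variation of their Gram matrix, are $V$ times smooth real functions. The same then holds for $\dot e_\mu^\top$, which gives \eqref{eq:Adot}.
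\end{proof}

\section{Rapidly oscillating deformations}

In this section we apply Lemma \ref{lem:shape} to the real and imaginary parts of
$$
V_\lambda:=\chi e^{i\lambda\xi\cdot x},\qquad \chi\in C_c^\infty(\gamma,\R),\quad\xi\in\R^{N-1}\setminus\{0\},\quad\lambda\to+\infty.
$$
We denote by $|\xi|$ and $\theta$ the length and the direction of the tangential gradient of $\xi\cdot x$. Both depend on the point of $\gamma$.

For a smooth tangent field $a$ on $\partial\Omega$, let $\E a$ be the velocity which solves $-\Delta W+\nabla\pi=0$, $\divg W=0$ in $\Omega$ and $W=a$ on $\partial\Omega$. Set
$$
\Lambda a:=-(\partial_n\E a)^\top.
$$
By \eqref{eq:green1}, $\int_{\partial\Omega}\Lambda a\cdot b=\int_\Omega D\E a:D\E b$, so $\Lambda$ is real and symmetric. For smooth $Z\in\V$ we have $\int_\Omega D\E a:DZ=0$, and \eqref{eq:green1} gives
\begin{equation}\label{eq:green3}
\int_\Omega(-\Delta Z+\nabla q)\cdot\E a=\int_{\partial\Omega}\partial_nZ\cdot a.
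\end{equation}

We use the following standard consequence of the ellipticity of the Dirichlet problem for the Stokes system (see \cite{Grubb}, or \cite{HW} for an approach by layer potentials). The operator $\Lambda$ is a classical pseudodifferential operator of order one, and its principal symbol is found by solving the same problem in the tangent half-space $\{y>0\}$. There, the decaying solution with boundary value $e^{i\lambda\xi\cdot x}a$ has velocity $e^{i\lambda\xi\cdot x}\F_a(s)$, where
\begin{equation}\label{eq:profile}
\F_a(s):=e^{-s}\bigl(a-s(\theta\cdot a)(\theta+in)\bigr),\qquad s:=\lambda|\xi|y;
\end{equation}
see \eqref{eq:half}. So, in the coordinates and frame of $\gamma$, the symbol of $\Lambda$ has an expansion $M_1+M_0+M_{-1}+\cdots$ in homogeneous matrices, with
\begin{equation}\label{eq:M1}
M_1=|\xi|(I+\theta\otimes\theta).
\end{equation}

We need only one property of the lower order terms. If $\rho\,dx$ is the surface measure, the symmetry of $\Lambda$ and the formula for the symbol of an adjoint \cite[Section 18.1]{Hormander} give
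$$
M_0=\overline{M_0}^{\,T}-i\rho^{-1}\sum_\mu\partial_\mu(\rho\,\partial_{\xi_\mu}M_1).
$$
As $M_1$ is real, we conclude that
\begin{equation}\label{eq:M0}
\re M_0\ \text{ is a symmetric matrix.}
\end{equation}

Now let $(U,P,\tau)$ solve one of the systems (A), (B), (C$_\ell$), and let $\Phi$ be a real polynomial with $\Phi(A)=0$ on $\gamma$. The partial gradients $G^j:=(\partial_{A^j}\Phi)(A)$ are smooth tangent fields on $\gamma$. Summing over all indices, we set
\begin{align*}
T_1&:=\sum G^j\cdot M_1A^j,\\
T_0&:=\sum G^j\cdot\bigl[(M_0+R)A^j-i\,\partial_{\xi_\mu}M_1\,\partial_\mu A^j+(\partial_n^2U^j)^\top\bigr],\\
T_{-1}&:=\sum G^j\cdot\bigl[M_{-1}A^j-i\,\partial_{\xi_\mu}M_0\,\partial_\mu A^j-\tfrac12\partial_{\xi_\mu}\partial_{\xi_{\mu'}}M_1\,\partial_\mu\partial_{\mu'}A^j\bigr],\\
\varrho&:=\frac1{2\nu|\xi|}\Bigl[\sum\kappa^j_k\,G^j\cdot A^k+i\sum\alpha^j_{kl}(\theta\cdot G^j)(\theta\cdot A^k)(\theta\cdot A^l)\Bigr].
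\end{align*}

\begin{proposition}\label{prop:symbols}
We have $T_1=0$, $T_0=0$ and $T_{-1}+\varrho=0$ on $\gamma$, for every $\xi\ne0$.
\end{proposition}

We first compute the contribution of the lower order terms.

\begin{lemma}\label{lem:lower}
Let $W:=(\E(V_\lambda A^j))_j$ and $\widetilde W:=(\E(V_\lambda G^j))_j$. Then $\|\K W\|_{H^{-1}}=o(\lambda^{-1/2})$, $\|\widetilde W\|_{L^2}=O(\lambda^{-1/2})$, and
$$
\frac1\nu\int_\Omega\K W\cdot\overline{\widetilde W}=\frac1\lambda\int_\gamma\chi^2\varrho+o(\lambda^{-1}).
$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem:layer}, $W=W_0+\lambda^{-1/2}E$ and $\widetilde W=\widetilde W_0+\lambda^{-1/2}\widetilde E$, where
$$
W_0^j=\chi_0(y)V_\lambda\F_{A^j}(s),\qquad\widetilde W_0^j=\chi_0(y)V_\lambda\F_{G^j}(s),
$$
and $E$, $\widetilde E$ are bounded in $H_0^1$ and tend to zero in $L^2$. Here $y$ is the distance from $\partial\Omega$. In the layer $\Sigma$ which supports $W_0$ and $\widetilde W_0$, we have $U^k=yA^k+O(y^2)$ and $DU^k=A^k\otimes n+O(y)$.

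We insert these expansions in \eqref{eq:K}, using \eqref{eq:rules}. Up to errors $O(\lambda^{-1}e^{-s/2})$, we find
\begin{align*}
(U^k\cdot\nabla)W_0^l+(W_0^k\cdot\nabla)U^l&=V_\lambda\,is(\theta\cdot A^k)\bigl(\F_{A^l}-e^{-s}A^l\bigr)\\
&=-V_\lambda\,is^2e^{-s}(\theta\cdot A^k)(\theta\cdot A^l)(\theta+in),\\
(DU^k)^TW_0^l-(DU^l)^TW_0^k&=V_\lambda\bigl(A^k\cdot\F_{A^l}-A^l\cdot\F_{A^k}\bigr)n=0.
\end{align*}
In particular, $|\K W_0|+|\widetilde W_0|\le Ce^{-s/2}$. Together with \eqref{eq:hardy} and the bound $\|\K E\|_{H^{-1}}\le C\|E\|_{L^2}$, this gives the two norm estimates.

In $\Sigma$ we also have $|\K E|\le C(|E|+y|DE|)$. So, by \eqref{eq:hardy}, the two mixed terms in the integral are $O(\lambda^{-2})$. The term containing both $E$ and $\widetilde E$ is $o(\lambda^{-1})$. In the remaining term the volume element is $(1+O(y))(\lambda|\xi|)^{-1}ds$ times the surface measure. For real tangent vectors $a$, $b$,
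\begin{gather*}
\int_0^\infty\F_a\cdot\overline{\F_b}\,ds=\int_0^\infty e^{-2s}\bigl[a\cdot b+(2s^2-2s)(\theta\cdot a)(\theta\cdot b)\bigr]ds=\frac12\,a\cdot b,\\
\int_0^\infty-is^2e^{-s}(\theta+in)\cdot\overline{\F_b}\,ds=-i(\theta\cdot b)\int_0^\infty s^2(1-2s)e^{-2s}ds=\frac i2\,\theta\cdot b.
\end{gather*}
These two integrals produce the two sums in $\varrho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:symbols}]
We apply Lemma \ref{lem:shape} to the problem of type (b) with constraint $\Phi(A)=0$. By linearity we obtain complex $U'$, $P'$, $\dot\tau$ for $V=V_\lambda$, with $\|U'\|_{H^1}+|\dot\tau|=O(\lambda^4)$. Put $Z:=U'+W\in\V^r$. Then, for some pressure $q$,
\begin{equation}\label{eq:Z}
-\nu\Delta Z+\nabla q+\K Z-\phi(\dot\tau)=\K W.
\end{equation}
By \eqref{eq:Adot}, the linearized constraint reads
\begin{equation}\label{eq:lin}
TV_\lambda+\sum_jG^j\cdot\partial_nZ^j+\dot\Phi(A)=0\qquad\text{on }\gamma.
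\end{equation}
Here the coefficients of the polynomial $\dot\Phi$ are components of $\dot\tau$, and
$$
TV:=\sum_jG^j\cdot\bigl[\Lambda(VA^j)+V(\partial_n^2U^j)^\top+VRA^j\bigr].
$$
By the composition formula, $T$ is a classical scalar pseudodifferential operator on $\gamma$ with symbol $T_1+T_0+T_{-1}+\cdots$.

The left-hand side of \eqref{eq:Z} defines a Fredholm operator in $(Z,\dot\tau)$, with values in the dual of $\V^r$. It does not depend on $\lambda$, and its kernel consists of smooth fields. Hence $Z=Z_0+Z_1$, where
$$
\|Z_0\|_{H^1}\le C\|\K W\|_{H^{-1}}=o(\lambda^{-1/2}),
$$
while $Z_1$ lies in a fixed finite-dimensional space of smooth fields and is $O(\lambda^4)$. By \eqref{eq:green3} and \eqref{eq:Z},
$$
\nu\int_\gamma\overline{V_\lambda}\sum_jG^j\cdot\partial_nZ^j=\int_\Omega\K W\cdot\overline{\widetilde W}-\int_\Omega\K Z_0\cdot\overline{\widetilde W}+\int_\Omega\bigl(\phi(\dot\tau)-\K Z_1\bigr)\cdot\overline{\widetilde W}.
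$$
The first term on the right is given by Lemma \ref{lem:lower}, and the second is $o(\lambda^{-1})$. The third is $O(\lambda^{-k})$ for every $k$, by Lemma \ref{lem:layer}(i). The same bound holds for $\int_\gamma\overline{V_\lambda}\,\dot\Phi(A)$, by repeated integration by parts. Multiplying \eqref{eq:lin} by $\overline{V_\lambda}$ and integrating, we obtain
\begin{equation}\label{eq:asym}
\int_\gamma\overline{V_\lambda}\,TV_\lambda=-\frac1\lambda\int_\gamma\chi^2\varrho+o(\lambda^{-1}).
\end{equation}

If $T$ has order at most $k$, the left-hand side is $\lambda^k\int_\gamma\chi^2T_k+O(\lambda^{k-1})$. Since $\chi$ and $\xi$ are arbitrary, \eqref{eq:asym} gives first $T_1=0$, then $T_0=0$, and finally $T_{-1}=-\varrho$.
\end{proof}

\section{Relations between the shears}

Let $(U,P,\tau)$ solve one of the systems (A), (B), (C$_\ell$). We denote by $\I$ the space of complex polynomials $\Phi$ on $(\R^{N-1})^r$ such that $\Phi(A)=0$ on the patch $\gamma$. On $(\R^{N-1})^r$ we consider the vector fields
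$$
X_B:=\sum_j(BA^j)\cdot\partial_{A^j},\qquad X_\alpha:=\sum_{j,k,l}\alpha^j_{kl}A_1^kA_1^l\,\partial_{A_1^j},\qquad X_\kappa:=\sum_{j,k}\kappa^j_k\,A^k\cdot\partial_{A^j},
$$
where $B$ is a constant square matrix of size $N-1$.

\begin{theorem}\label{thm:rel}
Let $h$ be regular, let $\Phi\in\I$ and set $G^j:=(\partial_{A^j}\Phi)(A)$. Then:
\begin{enumerate}[label=(\roman*),leftmargin=3em]
\item $X_B\Phi\in\I$ for every matrix $B$;
\item $\sum_jG^j\cdot(\partial_n^2U^j)^\top=0$ on $\gamma$;
\item $\sum_jG^j\cdot B\,\partial_\mu A^j=0$ on $\gamma$, for every $\mu$ and every symmetric matrix $B$;
\item $X_\alpha\Phi\in\I$;
\item if $N=2$, or if $\Phi$ is linear, then $X_\kappa\Phi\in\I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Taking real and imaginary parts, we may assume that $\Phi$ is real, so that Proposition \ref{prop:symbols} applies.

\medskip
\noindent\textbf{Step 1}: The symbol of order one.

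The matrices $I+\theta\otimes\theta$, $|\theta|=1$, span the symmetric matrices. Hence $T_1=0$ gives (i) for symmetric $B$. This holds for all $\Phi\in\I$, so $\I$ is also stable under the commutators $[X_B,X_{B'}]=X_{B'B-BB'}$ with $B$, $B'$ symmetric. The commutators of symmetric matrices span the antisymmetric ones, and (i) follows. Equivalently,
\begin{equation}\label{eq:GA}
\sum_jG^j\otimes A^j=0\qquad\text{on }\gamma.
\end{equation}

\medskip
\noindent\textbf{Step 2}: The symbol of order zero.

By \eqref{eq:GA}, the term with $M_0+R$ drops out of $T_0$. The real part of $T_0=0$ is then (ii), and the imaginary part is
\begin{equation}\label{eq:T0im}
\sum_{j,\mu}G^j\cdot\partial_{\xi_\mu}M_1\,\partial_\mu A^j=0.
\end{equation}
Fix a point of $\gamma$. Both \eqref{eq:T0im} and (iii) are invariant under linear changes of the coordinates (the frame being kept fixed), so we may assume that $\partial_\mu=e_\mu$ at this point. Let $S_\mu$ be the symmetric part of $\sum_jG^j\otimes\partial_\mu A^j$. Its trace is $\partial_\mu(\Phi(A))=0$, which proves (iii) for $N=2$.

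For $N=3$ write $S_\mu=\bigl(\begin{smallmatrix}p_\mu&q_\mu\\q_\mu&-p_\mu\end{smallmatrix}\bigr)$. By \eqref{eq:M1}, identity \eqref{eq:T0im} becomes $\sum_\mu\partial_{\xi_\mu}(\xi\cdot S_\mu\xi/|\xi|)=0$, that is,
$$
2(\xi_1^2+\xi_2^2)\bigl[(p_1+q_2)\xi_1+(q_1-p_2)\xi_2\bigr]=p_1\xi_1^3+(2q_1+p_2)\xi_1^2\xi_2+(2q_2-p_1)\xi_1\xi_2^2-p_2\xi_2^3.
$$
Comparing coefficients, we get
$$
2(p_1+q_2)=p_1=2q_2-p_1,\qquad 2(q_1-p_2)=2q_1+p_2=-p_2.
$$
Thus $S_1=S_2=0$, which is (iii).

\medskip
\noindent\textbf{Step 3}: The symbol of order $-1$.

The first term of $T_{-1}$ vanishes by \eqref{eq:GA}, and the third is real. Therefore
$$
\im T_{-1}=-\sum_{j,\mu}G^j\cdot\partial_{\xi_\mu}(\re M_0)\,\partial_\mu A^j,
$$
which is zero by \eqref{eq:M0} and (iii). Hence $\im\varrho=0$. Choosing, at each point, $\xi$ with $\theta=e_1$, we obtain (iv).

If $N=2$, then $\xi$ is a single variable, and homogeneity gives $\partial_\xi M_0=\partial_\xi^2M_1=0$. If $\Phi$ is linear, the $G^j$ are constant, and we may differentiate \eqref{eq:GA} once and twice. In both cases $T_{-1}=0$. Hence $\re\varrho=0$, which is (v).
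\end{proof}

Assertion (ii) supplies the missing Cauchy datum.

\begin{corollary}\label{cor:dense}
Let $h$ be regular, and let $v\not\equiv0$ be a linear combination of the $U^j$, with constant complex coefficients, which solves a system of the form \eqref{eq:oseen}. Then the shear of $v$ is nonzero on a dense open subset of $\Gamma$.
\end{corollary}

\begin{proof}
Otherwise the shear vanishes on some patch, and its components are linear elements of $\I$. By Theorem \ref{thm:rel}(ii), $(\partial_n^2v)^\top=0$ on this patch. Lemma \ref{lem:ucp} then gives $v\equiv0$.
\end{proof}

The corollary applies to $v$ and $w$ in (A) and (B). It also applies to $w^j$ and to the differences $u^j-u^k$ in (C$_\ell$).

The last lemma describes what the fields $X_B$ and $X_\alpha$ generate when $N=3$. For a polynomial map $\Psi:\R^2\to\R^2$ of the variable $a=(a_1,a_2)$ and a real matrix $B$, we set
$$
\mathcal L_B\Psi:=D\Psi\,Ba+B^T\Psi,\qquad\mathcal N\Psi:=a_1^2\,\partial_{a_1}\Psi-(a_1\Psi_1,0).
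$$

\begin{lemma}\label{lem:alg}
Let $\J$ be a vector space of polynomial maps $\R^2\to\R^2$ which contains the identity and is stable under $\mathcal N$ and all the $\mathcal L_B$. Then $\J$ contains every symmetric linear map, and every polynomial map with no terms of degree less than three.
\end{lemma}

\begin{proof}
The first assertion follows from $\mathcal L_B\Id=(B+B^T)a$. In particular $(a_2,a_1)\in\J$. We compute
$$
\mathcal N(a_2,a_1)=(-a_1a_2,a_1^2),\qquad\mathcal N(-a_1a_2,a_1^2)=(0,2a_1^3),\qquad\mathcal N(0,a_1^k)=(0,ka_1^{k+1}).
$$
So $(0,a_1^k)\in\J$ for all $k\ge3$.

Since $\mathcal L_B$ preserves degrees, $\J$ is stable under its exponential $\Psi\mapsto e^{B^T}\Psi(e^Ba)$. The exponentials generate the group of matrices with positive determinant. Hence $(\eta\cdot a)^k\eta'\in\J$ whenever $\eta\wedge\eta'>0$ and $k\ge3$. These maps span the homogeneous polynomial maps of degree $k$.
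\end{proof}

\section{Proof of Theorems \ref{thm:one} and \ref{thm:two}}

By Proposition \ref{prop:reg}, it is enough to prove the conclusions for a regular $h$. We fix such an $h$ and a patch $\gamma$.

\begin{proof}[Proof of Theorem \ref{thm:one}]
In view of Lemma \ref{lem:set}, we only have to show that a given steady state $u$ is hyperbolic. We denote the shears of $u$, $w$, $v$, $z$ by $a$, $b$, $c$, $d$, respectively.

\medskip
\noindent\textbf{Step 1}: Zero is not an eigenvalue.

Suppose that it is. Then (A) has a solution $(u,v,w)$ with $v,w\not\equiv0$. By Corollary \ref{cor:dense}, $b$ and $c$ are nonzero on a dense open subset of $\gamma$. For each $V\in C_c^\infty(\gamma)$, Lemma \ref{lem:shape} gives a divergence-free field $u'$ with
\begin{equation}\label{eq:uprime}
L_uu'+\nabla p'=0\quad\text{in }\Omega,\qquad u'=-Va\quad\text{on }\partial\Omega.
\end{equation}
By \eqref{eq:green2}, $\int_\gamma V\,a\cdot b=0$. Thus $a\cdot b=0$ on $\gamma$. Theorem \ref{thm:rel}(i), with $B=\eta\otimes\eta$, gives $(\eta\cdot a)(\eta\cdot b)=0$ for all $\eta$. So at each point $a=0$ or $b=0$, and therefore $a\equiv0$ on $\gamma$. By Theorem \ref{thm:rel}(ii), also $(\partial_n^2u)^\top=0$ on $\gamma$.

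Now $(u,v,w)$ solves the problem of type (c), and we apply Lemma \ref{lem:shape} to that problem. The new field $u'$ satisfies \eqref{eq:uprime}, so it vanishes on $\partial\Omega$ and $(u,u',0)$ solves (A). By \eqref{eq:Adot}, the linearized constraint says that the shear of $u'$ vanishes on $\gamma$. Hence $u'\equiv0$, by Corollary \ref{cor:dense}.

The equation for $v'$ in \eqref{eq:shape} thus reduces to $L_uv'+\nabla\pi'=0$, with $v'=-Vc$ on $\partial\Omega$. Repeating the argument that follows \eqref{eq:uprime}, we get $c\cdot b=0$ and then $c\equiv0$ on $\gamma$. This is a contradiction.

\medskip
\noindent\textbf{Step 2}: The boundary identity for an imaginary eigenvalue.

Suppose that $i\omega$ is an eigenvalue, with $\omega\in\R\setminus\{0\}$. Choose nontrivial solutions $v$, $w$ of the corresponding equations in (B), and multiply $w$ by a nonzero constant so that $\int_\Omega v\cdot w$ is real. Put $H:=(Dv)^Tw-(v\cdot\nabla)w$. By Step 1 and the Fredholm alternative, the equation for $z$ is solvable, and we obtain a solution of (B).

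For $V\in C_c^\infty(\gamma)$, Lemma \ref{lem:shape} gives $\dot\omega\in\R$, a real field $u'$ satisfying \eqref{eq:uprime}, and a divergence-free field $v'$ with
$$
L_uv'+i\omega v'+\nabla\pi'=-i\dot\omega v-(u'\cdot\nabla)v-(v\cdot\nabla)u'\quad\text{in }\Omega,\qquad v'=-Vc\quad\text{on }\partial\Omega.
$$
Applying \eqref{eq:green2} to the pairs $(v',w)$ and $(u',z)$, we find
$$
-i\dot\omega\int_\Omega v\cdot w-\int_\Omega u'\cdot H=\nu\int_\gamma V\,c\cdot b,\qquad\int_\Omega u'\cdot\re H=\nu\int_\gamma V\,a\cdot d.
$$
We add the real part of the first identity to the second. Since $V$ is arbitrary,
\begin{equation}\label{eq:hopf}
a\cdot d+\re(c\cdot b)=0\qquad\text{on }\gamma.
\end{equation}
For system (B), the field $X_\kappa$ annihilates $a$ and $d$, and it multiplies $b$ and $c$ by $i\omega$.

\medskip
\noindent\textbf{Step 3}: Conclusion for $N=2$.

Applying Theorem \ref{thm:rel}(v) twice to \eqref{eq:hopf}, we get $\re(2i\omega\,cb)=0$ and $\re(-4\omega^2cb)=0$. Thus $cb=0$ on $\gamma$, which contradicts Corollary \ref{cor:dense}.

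\medskip
\noindent\textbf{Step 4}: Conclusion for $N=3$.

For a polynomial map $\Psi:\R^2\to\R^2$, set
$$
\Phi_\Psi:=\Psi(a)\cdot d+\re\bigl(D\Psi(a)c\cdot b\bigr).
$$
The field $X_\alpha$ annihilates the second components of the shears. On the first ones it acts by
$$
X_\alpha a_1=a_1^2,\qquad X_\alpha c_1=2a_1c_1,\qquad X_\alpha b_1=-a_1b_1,\qquad X_\alpha d_1=-a_1d_1-\re(c_1b_1).
$$
The chain rule then gives $X_B\Phi_\Psi=\Phi_{\mathcal L_B\Psi}$ and $X_\alpha\Phi_\Psi=\Phi_{\mathcal N\Psi}$. By \eqref{eq:hopf} and Theorem \ref{thm:rel}(i),(iv), Lemma \ref{lem:alg} applies to $\J:=\{\Psi;\ \Phi_\Psi\in\I\}$.

Fix $x_0\in\gamma$ and a real symmetric matrix $B$, and put $a^0:=a(x_0)$. If $a^0=0$, take $\Psi(a)=Ba$. If $a^0\ne0$, take $\Psi(a)=|a|^4B(a-a^0)$. In both cases $\Psi\in\J$, and $\Phi_\Psi=0$ at $x_0$ gives $\re(Bc\cdot b)=0$ there. With $B=\eta\otimes\eta$, we obtain
$$
(\eta\cdot c)(\eta\cdot b)=-(\eta\cdot\bar c)(\eta\cdot\bar b)\qquad\text{on }\gamma.
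$$
This holds for real $\eta$, hence also for complex $\eta$. The choice $\eta=(-\bar c_2,\bar c_1)$ yields $(\bar c\wedge c)(\bar c\wedge b)=0$.

By Corollary \ref{cor:dense}, there are then a patch $\gamma'\subset\gamma$ and $\hat c\in\{c,b\}$ such that, on $\gamma'$, the fields $c$ and $\hat c$ have no zeros and $\bar c\wedge\hat c=0$. These properties do not depend on the frame. Write $\hat c=\vartheta\bar c$, with $\vartheta$ smooth. Theorem \ref{thm:rel}(iii), applied on $\gamma'$ to $\Phi=\bar c\wedge\hat c$, gives
$$
0=(B\partial_\mu\bar c)\wedge\hat c+\bar c\wedge B\partial_\mu\hat c=(\partial_\mu\vartheta)\,\bar c\wedge B\bar c
$$
for all symmetric $B$. The values of $\bar c\wedge B\bar c$ include $\bar c_1\bar c_2$ and $\bar c_1^2-\bar c_2^2$, which do not both vanish. So $\vartheta$ is constant.

The components of $\hat c-\vartheta\bar c$ are therefore linear polynomials which vanish on $\gamma'$. By Theorem \ref{thm:rel}(v), $i\omega(\hat c+\vartheta\bar c)=0$ on $\gamma'$. Hence $\hat c=0$ there, a contradiction.
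\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
By Lemma \ref{lem:set}, it suffices to bound the number of degenerate steady states. Suppose that for some $\tau$ there are $m+2$ distinct ones. Together with $w^j=0$ they solve (C$_{m+2}$). By Corollary \ref{cor:dense}, their shears are pairwise distinct on a dense open subset of $\gamma$. In particular, at most one of these shears vanishes identically on $\gamma$. We may thus select degenerate steady states $u^1,\dots,u^{m+1}$ whose shears $a^j$ are not identically zero on $\gamma$.

Let
$$
\phi^j(\dot\tau):=\bigl(D\nu(\tau)\dot\tau\bigr)\Delta u^j+D_\tau f(\tau,\cdot)\dot\tau.
$$
Each of the $m+1$ adjoint problems has a nontrivial solution. So we can choose solutions $w^j$, not all zero, which satisfy the $m$ linear conditions
\begin{equation}\label{eq:orth}
\sum_j\int_\Omega\phi^j(\dot\tau)\cdot w^j=0\qquad\text{for all }\dot\tau\in\R^m.
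\end{equation}
We obtain a solution of (C$_{m+1}$), and we denote by $b^j$ the shear of $w^j$.

For $V\in C_c^\infty(\gamma)$, Lemma \ref{lem:shape} gives one vector $\dot\tau$ and divergence-free fields $u'^j$ with
$$
L_{u^j}u'^j+\nabla p'^j=\phi^j(\dot\tau)\quad\text{in }\Omega,\qquad u'^j=-Va^j\quad\text{on }\partial\Omega.
$$
By \eqref{eq:green2}, $\int_\Omega\phi^j(\dot\tau)\cdot w^j=\nu\int_\gamma V\,a^j\cdot b^j$. Summing over $j$ and using \eqref{eq:orth}, we conclude that
\begin{equation}\label{eq:sum}
\sum_ja^j\cdot b^j=0\qquad\text{on }\gamma.
\end{equation}

Set $\Phi_\Psi:=\sum_j\Psi(a^j)\cdot b^j$. For this system $X_\alpha a_1^j=(a_1^j)^2$ and $X_\alpha b_1^j=-a_1^jb_1^j$. So again $X_B\Phi_\Psi=\Phi_{\mathcal L_B\Psi}$ and $X_\alpha\Phi_\Psi=\Phi_{\mathcal N\Psi}$. By \eqref{eq:sum}, Theorem \ref{thm:rel} and Lemma \ref{lem:alg},
\begin{equation}\label{eq:all}
\sum_j\Psi(a^j)\cdot b^j=0\qquad\text{on }\gamma
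\end{equation}
for every polynomial map $\Psi$ with no terms of degree less than three.

Choose $k$ with $w^k\not\equiv0$. By Corollary \ref{cor:dense}, the nonempty open set $\{a^k\ne0\}\subset\gamma$ contains a point $x_0$ at which $b^k\ne0$ and $a^k\ne a^j$ for all $j\ne k$. Take
$$
\Psi(a):=|a|^4\prod_{j\ne k}|a-a^j(x_0)|^2\;b^k(x_0).
$$
At $x_0$, the $k$-th term of \eqref{eq:all} is positive and all the others vanish. This contradiction proves the theorem.
\end{proof}

\begin{remark}\label{rem:2D}
Identity \eqref{eq:sum} also holds for $N=2$. In that case, however, the shears are scalars and $X_\alpha(a^jb^j)=0$. So the vector fields of Theorem \ref{thm:rel} generate no new polynomial relation from \eqref{eq:sum}, and our argument does not separate its terms.
\end{remark}

\appendix

\section{A boundary layer estimate for the Stokes system}

We keep the notation of Section 5. For small $\delta>0$, let
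$$
\Sigma:=\{x+yn(x);\ x\in\operatorname{supp}\chi,\ 0\le y<\delta\},
$$
and let $\chi_0\in C_c^\infty(-\delta,\delta)$ equal one near $0$. Functions on $\gamma$ are extended to $\Sigma$ independently of $y$, and $s=\lambda|\xi|y$. Since $\|ye^{-s/2}\|_{L^2(\Sigma)}=O(\lambda^{-3/2})$, Hardy's inequality gives
\begin{equation}\label{eq:hardy}
\int_\Sigma e^{-s/2}\bigl(|E|+y|DE|\bigr)\le C\lambda^{-3/2}\|E\|_{H^1}\qquad\text{for all }E\in H_0^1(\Omega).
\end{equation}

In $\Sigma$ we have $\nabla(\xi\cdot x)=|\xi|\theta+O(y)$ and $\nabla s=\lambda|\xi|n+O(s)$. Let $\mathcal H$ be $e^{-s}$ times a polynomial in $s$ with coefficients smooth on $\gamma$. Then
\begin{equation}\label{eq:rules}
\begin{aligned}
\nabla(\chi_0V_\lambda\mathcal H)&=\lambda|\xi|V_\lambda(i\theta+n\partial_s)\mathcal H+O(e^{-s/2}),\\
\Delta(\chi_0V_\lambda\mathcal H)&=\lambda^2|\xi|^2V_\lambda(\partial_s^2-1)\mathcal H+O(\lambda e^{-s/2}).
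\end{aligned}
\end{equation}
With $\mathcal P_a:=-2i(\theta\cdot a)e^{-s}$, the profile \eqref{eq:profile} satisfies
\begin{equation}\label{eq:half}
(\partial_s^2-1)\F_a=2(\theta\cdot a)e^{-s}(\theta+in)=(i\theta+n\partial_s)\mathcal P_a,\qquad(i\theta+n\partial_s)\cdot\F_a=0,\qquad\F_a(0)=a.
\end{equation}

\begin{lemma}\label{lem:layer}
Let $a$ be a smooth tangent field on $\gamma$. Set $W:=\E(V_\lambda a)$ and $W_0:=\chi_0(y)V_\lambda\F_a(s)$. Then:
\begin{enumerate}[label=(\roman*),leftmargin=3em]
\item $\int_\Omega W\cdot\varphi=O(\lambda^{-k})$ for every $k$ and every smooth field $\varphi$;
\item $E:=\lambda^{1/2}(W-W_0)$ is bounded in $H_0^1(\Omega)$ and tends to zero in $L^2(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z\in\V$ be the smooth solution of $-\Delta Z+\nabla q=\varphi$. By \eqref{eq:green3},
$$
\int_\Omega W\cdot\varphi=\int_\gamma e^{i\lambda\xi\cdot x}\chi\,a\cdot\partial_nZ,
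$$
and (i) follows by repeated integration by parts.

Put $\pi_0:=\lambda|\xi|\chi_0V_\lambda\mathcal P_a$. By \eqref{eq:rules} and \eqref{eq:half},
$$
-\Delta W_0+\nabla\pi_0=O(\lambda e^{-s/2}),\qquad\divg W_0=O(e^{-s/2}),
$$
and both expressions are supported in $\Sigma$. The first is $O(\lambda^{-1/2})$ in $H^{-1}$, by \eqref{eq:hardy}, and the second is $O(\lambda^{-1/2})$ in $L^2$. Since $W=W_0$ on $\partial\Omega$, estimate \eqref{eq:stokes} with $k=-1$ shows that $E$ is bounded in $H_0^1$.

By (i) and the exponential decay of $W_0$, the field $E$ tends to zero in the sense of distributions. By Rellich's theorem it tends to zero in $L^2$.
\end{proof}

\end{document}
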